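\documentclass[reqno,11pt]{amsart}

\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{dsfont}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\un}{\mathds{1}}
\newcommand\C{\mathbb{C}}
\newcommand\Q{\mathbb{Q}}
\newcommand\Z{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\jj}{\mathfrak{j}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Sol}{\mathfrak{S}}
\newcommand{\Gu}{{\mathcal{G}^{(0)}}}
\newcommand{\Gxx}{\mathcal{G}^x_x}
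\newcommand\Ad{\operatorname{Ad}}
\newcommand\Ind{\operatorname{Ind}}
\newcommand\Sub{\operatorname{Sub}}
\newcommand\supp{\operatorname{supp}}
\newcommand\ess{\mathrm{ess}}
\newcommand\sing{\mathrm{sing}}

\begin{document}

\title{Singular ideals of \'etale groupoids with solvable isotropy and presentations of semigroup C$^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that the singular ideal of an amenable second countable \'etale groupoid is the closure of its intersection with the convolution algebra whenever the isotropy groups are solvable, or linear, or elementary amenable of finite Hirsch length. This rests on a theorem about such groups: a unitary representation that satisfies the linear relations of a permutation representation is weakly contained in it. In particular, weak containment between quasi-regular representations is decided by linear algebra over $\Q$. As an application we obtain presentations of reduced C$^*$-algebras of left cancellative monoids without assuming C$^*$-regularity. The case of arbitrary amenable isotropy groups remains open.
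\end{abstract}

\maketitle

\section*{Introduction}

Let $\G$ be a locally compact \'etale groupoid and $Y$ a dense invariant subset of its unit space. When $\G$ is not Hausdorff, the regular representations $\rho_y$, $y\in Y$, can have a nonzero joint kernel $J_Y\subset C^*_r(\G)$. This phenomenon was analyzed by Khoshkam and Skandalis~\cite{KhSk} and by Neshveyev and Schwartz~\cite{NS}. Two cases are of particular interest. For a suitable generic set $Y$ the ideal $J_Y$ is the singular ideal $J_\sing$, and the quotient is the essential C$^*$-algebra of Kwa\'sniewski and Meyer~\cite{KM}. For Spielberg's groupoid~\cite{Spi} of a left cancellative monoid $S$ and a distinguished orbit $Y$, the quotient is the reduced semigroup C$^*$-algebra $C^*_r(S)$. Neshveyev and Schwartz found a condition on $S$, C$^*$-regularity, under which $J_Y=0$. They also constructed a monoid for which $J_Y$ contains a nonzero polynomial in the generators. One would like to know whether such algebraic relations account for the whole of $J_Y$. If they do, then the quotient can be described by generators and relations whenever $C^*_r(\G)$ can.

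For the singular ideal this question goes back to Clark, Exel, Pardo, Sims and Starling~\cite{CEPSS}, see also~\cite[Question~4.11]{BGHL}: is $J_\sing\cap C_c(\G)$ dense in $J_\sing$? Much is known by now about when $J_\sing$ vanishes, and for groupoids with amenable isotropy Hume has given a complete characterization~\cite{H1,H2}. Far less is known about the ideal when it is nonzero. Mart\'inez and Szak\'acs~\cite{MS} showed that density can fail for nonamenable groupoids. Gonzales and Hume~\cite{GH} asked whether it holds for all amenable ones. They reduced the problem to one about quasi-regular representations of the isotropy groups, and solved it for finite-by-nilpotent isotropy groups, for group bundles and for groupoids of contracting self-similar groups.

We prove density for amenable second countable groupoids whose isotropy groups lie in the class $\Sol$ of groups all of whose finitely generated subgroups are (locally finite)-by-(virtually solvable), and we do it for all the ideals $J_Y$ at once (Theorem~\ref{thm:groupoid}). The class $\Sol$ contains all solvable groups, all amenable linear groups and all elementary amenable groups of finite Hirsch length. For a monoid $S$ whose groupoid is of this kind, it follows that $C^*_r(S)$ is the universal C$^*$-algebra for an explicit list of relations with integer coefficients (Theorem~\ref{thm:monoid}).

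The main work concerns groups. We show that for $\Gamma\in\Sol$ the kernel in $C^*(\Gamma)$ of any permutation representation is the closure of its intersection with $\C\Gamma$ (Theorem~\ref{thm:main}). This is a special feature of permutation representations, since already in $C^*(\Z)$ most ideals meet the group algebra trivially. The theorem also determines when two quasi-regular representations of $\Gamma$ are weakly equivalent (Corollary~\ref{cor:BK}). That problem was studied by Bekka and Kalantar~\cite{BK}. Hume~\cite{H2} solved it for amenable groups when one of the two subgroups is trivial, and asked about the general case.

The proof has three ingredients. The first is a criterion for weak containment which can be tested on finitely many group elements at a time, and so allows induction on their number. The second is an integrality theorem of Par\'e and Schelter~\cite{PS} from noncommutative ring theory. Applied to a ring of null sequences it produces norm estimates, and these let us pass to a subgroup of finite index, where one of the group elements is lost. The induction could get stuck at a maximal subgroup of infinite index. We show that this does not happen for a class of representations that we call tame. The third ingredient, a Mackey-type analysis, shows that tame representations of subgroups suffice to test weak containment.

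We do not settle the question of Gonzales and Hume for arbitrary amenable isotropy groups. Maximal subgroups of infinite index are the only obstacle for our method, see Remark~\ref{rem:MF}, which also covers the first Grigorchuk group.

\bigskip

\section{Kernels of quasi-regular representations}\label{sec:kernels}

In Sections~\ref{sec:kernels}--\ref{sec:reduction} all groups are countable and amenable, and their representations are unitary. We write $\prec$ for weak containment and $\sim$ for weak equivalence, and call a representation separable if its Hilbert space is. The following standard facts will be used without comment, see~\cite{BO,Dix}.
\begin{enumerate}
\item[-] Induction and restriction preserve weak containment, and $\pi\prec\Ind^\Gamma_K(\pi|_K)$ for every representation $\pi$ of $\Gamma$ and every subgroup $K\subset\Gamma$.
\item[-] The von Neumann algebra $\pi(\Gamma)''$ is injective.
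\item[-] If a separable representation is decomposed as $\pi=\int^\oplus\pi_t\,d\mu(t)$, then $\pi_t\prec\pi$ for a.e.~$t$, and $\pi\prec\bigoplus_{t\in T}\pi_t$ for every conull set $T$.
\end{enumerate}

Consider the compact space $\Sub(\Gamma)\subset\{0,1\}^\Gamma$ of subgroups of $\Gamma$. By a \emph{family} we mean a closed conjugation invariant subset $\X\subset\Sub(\Gamma)$. Denote by $\lambda_\X=\bigoplus_{H\in\X}\lambda_{\Gamma/H}$ the permutation representation on $\ell^2(\Omega_\X)$, where $\Omega_\X=\bigsqcup_{H\in\X}\Gamma/H$, and put
$$
\jj(\X)=\C\Gamma\cap\ker\lambda_\X .
$$
This is a $*$-ideal of $\C\Gamma$, and $\jj(\emptyset)=\C\Gamma$. The positive definite function $\un_H$ depends continuously on $H$, so every permutation representation is weakly equivalent to $\lambda_\X$, where $\X$ is the closure of the set of its point stabilizers.

For $a\in\C\Gamma$ let
$$
\Sigma(a)=\{H\in\Sub(\Gamma): \lambda_{\Gamma/H}(a)\delta_H\ne0\}.
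$$
Whether $H$ lies in $\Sigma(a)$ depends only on the partition of $\supp a$ into left $H$-cosets, so $\Sigma(a)$ is clopen. By invariance of $\X$,
\begin{equation}\label{eq:support}
a\in\jj(\X)\quad\text{if and only if}\quad\Sigma(a)\cap\X=\emptyset.
\end{equation}
For a subgroup $M\subset\Gamma$ we get a family $\X_M=\{H\cap M:H\in\X\}$ of subgroups of $M$. We have $\lambda_{\X_M}\prec\lambda_\X|_M$, and~\eqref{eq:support} shows that $\jj(\X_M)=\jj(\X)\cap\C M$.

\begin{definition}
A group belongs to the class $\Sol$ if each of its finitely generated subgroups has a locally finite normal subgroup with virtually solvable quotient.
\end{definition}

This class is closed under subgroups, quotients and directed unions. It contains the amenable linear groups over arbitrary fields by the Tits alternative~\cite{Tit}, and the elementary amenable groups of finite Hirsch length by~\cite{HL}. Our main result on groups is the following.

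\begin{theorem}\label{thm:main}
Assume $\Gamma$ is a countable amenable group and $\X$ is a family of its subgroups which together generate a group in $\Sol$. Then $\jj(\X)$ is dense in the kernel of $\lambda_\X$ on $C^*(\Gamma)$. Equivalently, every representation of $\Gamma$ that vanishes on $\jj(\X)$ is weakly contained in $\lambda_\X$.
\end{theorem}

\begin{corollary}\label{cor:BK}
For subgroups $H$ and $K$ of a countable group $\Gamma\in\Sol$, the following are equivalent:
\begin{enumerate}
\item $\lambda_{\Gamma/H}\prec\lambda_{\Gamma/K}$;
\item every element of $\C\Gamma$ that annihilates $\C[\Gamma/K]$ annihilates $\C[\Gamma/H]$;
\item for every finite set $F\subset\Gamma$, the function $\un_{H\cap F}$ is a rational linear combination of the functions $\un_{gKh\cap F}$, $g,h\in\Gamma$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\X$ be the closure of the conjugacy class of $K$. The annihilator of $\C[\Gamma/K]$ is $\jj(\X)$, so (1) and (2) are equivalent by the theorem. View functions on $\Gamma$ as linear functionals on $\C\Gamma$. Since $\jj(\X)$ is an ideal, (2) holds if and only if $\un_H$ vanishes on $\jj(\X)$. But $\jj(\X)$ is the joint kernel of the functionals $\un_{gKh}$. Hence (2) means that on every finite set $\un_H$ lies in their complex span. As all these functions are integer valued, this is (3).
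\end{proof}

Theorem~\ref{thm:main} will be proved at the end of Section~\ref{sec:reduction}. We begin with a criterion for weak containment in $\lambda_\X$. For $g\in\Gamma$, let $p_g\in C(\X)$ be the characteristic function of $\{H\in\X:g\in H\}$.

\begin{definition}
Let $\pi$ be a representation of $\Gamma$ on $\HH$, and let $E\subset\Gamma$ be a subset. An \textbf{$E$-localization} of $\pi$ over $\X$ is a unital positive map $\Phi\colon C(\X)\to B(\HH)$ such that
$$
\pi(g)\Phi(p_g)=\Phi(p_g)\quad\text{for all}\quad g\in E.
$$
\end{definition}

For example, $\lambda_\X$ has the $\Gamma$-localization given by $\Phi(f)\delta_\omega=f(\Gamma_\omega)\delta_\omega$, where $\Gamma_\omega$ is the stabilizer of $\omega\in\Omega_\X$.

\begin{lemma}\label{lem:permanence}
We have:
\begin{enumerate}
\item existence of an $E$-localization over $\X$ passes to direct sums and to weakly contained representations;
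\item if $E$ is contained in a subgroup $M$ and $\pi|_M$ has an $E$-localization over a family $\Y\subset\X_M$, then $\pi$ has an $E$-localization over $\X$;
\item if $\pi$ has an $E$-localization over $\X$ for every finite $E$, then it has a $\Gamma$-localization over $\X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The claim about direct sums is clear. Assume $\pi\prec\pi_1$ and $\Phi$ is an $E$-localization of $\pi_1$. By Arveson's theorem the homomorphism $\pi_1(a)\mapsto\pi(a)$ extends to a unital completely positive map $\Psi\colon B(\HH_{\pi_1})\to B(\HH_\pi)$. The operators $\pi_1(g)$ lie in its multiplicative domain, so $\Psi\circ\Phi$ is an $E$-localization of $\pi$.

(2) Compose the given localization with the restriction map $C(\X_M)\to C(\Y)$. The surjection $H\mapsto H\cap M$ embeds $C(\X_M)$ into $C(\X)$ and identifies the functions $p_g$, $g\in E$, in the two algebras. It remains to apply Arveson's theorem.

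(3) The unital positive maps $C(\X)\to B(\HH)$ form a compact set in the point-ultraweak topology, and the $E$-localizations form a closed subset.
\end{proof}

We will twice need to disintegrate a representation. Assume $\sigma$ is a separable representation of~$\Gamma$ on $\HH$ and $\mathcal A\subset B(\HH)$ is an abelian von Neumann algebra normalized by $\sigma(\Gamma)$. Write $\HH=\int^\oplus_Y\HH_y\,d\mu(y)$, with $\mathcal A=L^\infty(Y,\mu)$. After discarding a null set we get a nonsingular Borel action of $\Gamma$ on $Y$ and a cocycle of unitaries $c(g,y)\colon\HH_y\to\HH_{gy}$ such that
$$
(\sigma(g)\xi)(gy)=\Delta(gy,y)^{-1/2}c(g,y)\xi(y).
$$
Here $\Delta$ is the Radon--Nikodym cocycle of the orbit equivalence relation, characterized by
\begin{equation}\label{eq:RN}
\int_Y\sum_{z\in\Gamma y}f(z,y)\Delta(z,y)\,d\mu(y)=\int_Y\sum_{y\in\Gamma z}f(z,y)\,d\mu(z).
\end{equation}
Denote by $\sigma_y$ the representation $c(\cdot,y)$ of the stabilizer $\Gamma_y$. The next lemma is the discrete case of a known step in the solution of the Effros--Hahn conjecture~\cite{Sau,GR}.

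\begin{lemma}\label{lem:disintegration}
We have $\sigma_y\prec\sigma|_{\Gamma_y}$ for a.e.~$y$, and $\sigma\prec\bigoplus_{y\in Y_0}\Ind^\Gamma_{\Gamma_y}\sigma_y$ for every conull set $Y_0\subset Y$.
\end{lemma}

\begin{proof}
Take $a\in\C\Gamma$. Over the set of points fixed by all elements of $\supp a$, the operator $\sigma(a)$ is decomposable with components $\sigma_y(a)$. Hence $\|\sigma_y(a)\|\le\|\sigma(a)\|$ for almost all such points. Letting $a$ run through the elements with coefficients in $\Q+i\Q$, we get the first claim.

Realize $\pi_y=\Ind^\Gamma_{\Gamma_y}\sigma_y$ on $\bigoplus_{z\in\Gamma y}\HH_z$, with $g$ acting by the unitaries $c(g,z)$. For a nonempty finite set $F\subset\Gamma$ consider the probability measures $m_z=|F|^{-1}\sum_{h\in F}\delta_{hz}$ on $\Gamma z$. Given $\xi\in\HH$, put
$$
\xi_y(z)=m_z(y)^{1/2}\Delta(z,y)^{1/2}\xi(z)\quad(z\in\Gamma y).
$$
By~\eqref{eq:RN} we have $\int_Y\|\xi_y\|^2d\mu(y)=\|\xi\|^2$ and
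$$
\int_Y(\pi_y(g)\xi_y,\xi_y)\,d\mu(y)=\int_Y(m_z^{1/2},m_{gz}^{1/2})\,\Delta(gz,z)^{1/2}\,(c(g,z)\xi(z),\xi(gz))\,d\mu(z).
$$
Without the factor $(m_z^{1/2},m_{gz}^{1/2})$ the last integral equals $(\sigma(g)\xi,\xi)$. Since $\|m_{gz}-m_z\|_1\le|Fg\triangle F|/|F|$, this factor tends to $1$ uniformly in $z$ along a right F{\o}lner sequence. Therefore $(\sigma(\cdot)\xi,\xi)$ is a weak$^*$ limit of positive functionals on $C^*(\Gamma)$ that vanish on $\bigcap_{y\in Y_0}\ker\pi_y$.
\end{proof}

\begin{proposition}[cf.~{\cite[Theorem~1.5 and Proposition~1.6]{H2}}]\label{prop:criterion}
A separable representation $\pi$ of $\Gamma$ is weakly contained in $\lambda_\X$ if and only if it has an $E$-localization over $\X$ for every finite set $E\subset\Gamma$.
\end{proposition}

\begin{proof}
Necessity follows from Lemma~\ref{lem:permanence}(1). Conversely, by Lemma~\ref{lem:permanence}(3) the compact convex set of $\Gamma$-localizations is nonempty. The group acts on it by $(g\Phi)(f)=\pi(g)\Phi(g^{-1}f)\pi(g)^*$, so by amenability there is an equivariant $\Gamma$-localization $\Phi$.

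Let $\tilde\HH$ be the Hilbert space obtained from $C(\X)\odot\HH$ and the form $(f\otimes\xi,f'\otimes\xi')=(\Phi(\bar f'f)\xi,\xi')$. It carries a representation of $C(\X)$ by multiplication and a covariant representation $\sigma(g)(f\otimes\xi)=gf\otimes\pi(g)\xi$ of $\Gamma$, which contains $\pi$. Assume $f=fp_g$. Then $gf=f$, since $g$ normalizes every subgroup containing it. Moreover $\Phi(|f|^2)\le\|f\|^2\Phi(p_g)$, so $f\otimes(\pi(g)-1)\xi=0$ in $\tilde\HH$. Thus $\sigma(g)$ is the identity on $p_g\tilde\HH$.

Now disintegrate $\sigma$ over $Y=\X$. The stabilizer of $H\in\X$ is the normalizer $N_\Gamma(H)$, and we have just shown that $\sigma_H$ is trivial on $H$ for a.e.~$H$. As $N_\Gamma(H)/H$ is amenable, it follows that $\sigma_H\prec\lambda_{N_\Gamma(H)/H}$, and hence $\Ind^\Gamma_{N_\Gamma(H)}\sigma_H\prec\lambda_{\Gamma/H}$. By Lemma~\ref{lem:disintegration} we get $\sigma\prec\lambda_\X$.
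\end{proof}

\bigskip

\section{Subgroups of finite index}\label{sec:finite}

In this section we show that algebraic information passes to subgroups of finite index.

\begin{proposition}\label{prop:finite-index}
Assume $L\subset\Gamma$ is a subgroup of finite index, $I\subset\C L$ is a $*$-ideal, and $\pi$ is an irreducible representation of $\Gamma$ that vanishes on the annihilator of the left module $W=\C\Gamma/(\C\Gamma)I$. Then there is a subrepresentation $\sigma$ of $\pi|_L$ such that $\sigma(I)=0$ and $\pi$ is contained in $\Ind^\Gamma_L\sigma$.
\end{proposition}

The proof relies on a theorem of Par\'e and Schelter~\cite{PS}, in the form given by Lorenz and Passman~\cite{LP}. We include the short argument. Let $\mm$ be a ring, possibly without unit, and let $T\subset M_n(\mm)$ be a subring of diagonal matrices such that each of the $n$ coordinate maps $T\to\mm$ is surjective. By a \emph{monic expression} in $x\in M_n(\mm)$ we mean a sum
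$$
x^m+w_1+\dots+w_r,\qquad m\ge1,
$$
where each $w_i$ is a product of copies of $x$ and elements of $T$, with at least one factor from $T$. Products of monic expressions are monic, and so is the result of substituting one monic expression into another.

\begin{lemma}\label{lem:PS}
For every $x\in M_n(\mm)$, some monic expression in $x$ equals zero.
\end{lemma}

\begin{proof}
We use induction on $n$. If $n=1$, then $-x\in T$ and we take $x+(-x)$. For $n>1$, denote by $z'$ the upper left $(n-1)\times(n-1)$ block of a matrix $z$. Subtracting an element of $T$, we may assume that the last row of $x$ has the form $(v,0)$, with $v\in\mm^{n-1}$.

For a word $w=z_1\dots z_k$ in $x$ and elements of $T$, put $w'=z_1'\dots z_k'$. Define matrices $x_w$ recursively by $x_\emptyset=x$ and $x_{wz}=x_wz-t$, where $t\in T$ has the same $(n,n)$-entry as $x_wz$. Then the last row of $x_w$ is $(vw',0)$, and $x_w-xw$ is a sum of products that have a factor from $T$. By the inductive hypothesis there are words $w_0=x^m,w_1,\dots,w_r$, all but the first having a factor from~$T$, such that $\sum_iw_i'=0$. Hence $y=\sum_ix_{w_i}$ is a monic expression in $x$ with zero last row.

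By the inductive hypothesis again, some monic expression in $y'$ is zero. Lift its coefficients to $T$ and let $q$ be the corresponding expression in $y$. Since $y$ and the elements of $T$ are block upper triangular, $q$ is block upper triangular and $q'=0$. So only the last column of $q$ can be nonzero, and $qy=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:finite-index}]
Let $B=C^*(L)/\bar I$ and $d=[\Gamma:L]$. A choice of coset representatives gives a unital $*$-homomorphism $\iota\colon C^*(\Gamma)\to M_d(B)$ such that $(\mathrm{id}\otimes\sigma)\circ\iota=\Ind^\Gamma_L\sigma$ for every representation $\sigma$ of $B$. We claim that $\pi$ vanishes on $\ker\iota$.

Take a self-adjoint $a\in\ker\iota$. For every $g\in\Gamma$ we have $\iota(ag)=0$, so the coordinates of $ag$ in the free right $C^*(L)$-module $C^*(\Gamma)$ lie in $\bar I$. Thus $ag$ belongs to the closure of $(\C\Gamma)I$. Let $N\subset L$ be a normal subgroup of $\Gamma$ of finite index, with coset representatives $g_1,\dots,g_n\in\Gamma$. Choose $a^{(k)}\in\C\Gamma$ and $r_j^{(k)}\in(\C\Gamma)I$ such that $a^{(k)}\to a$ and $r_j^{(k)}\to ag_j$ as $k\to\infty$, and write
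$$
a^{(k)}g_j-r_j^{(k)}=\sum^n_{i=1}g_ix_{ij}^{(k)},\qquad x_{ij}^{(k)}\in\C N.
$$
Then $\|x_{ij}^{(k)}\|\to0$. In other words, $x=(x_{ij})$ is a matrix over the ring $\mm$ of sequences in $\C N$ that converge to zero in the C$^*$-norm. For $c\in\mm$ let $t_c=\operatorname{diag}(g_1^{-1}cg_1,\dots,g_n^{-1}cg_n)$. These matrices form a ring $T$ to which Lemma~\ref{lem:PS} applies.

Since $I$ is a two-sided ideal of $\C L$, the space $W$ is a right $\C N$-module. The surjection $q\colon(\C N)^n\to W$, $q(\zeta)=\sum_ig_i\zeta_i$, satisfies
$$
q(x^{(k)}\zeta)=a^{(k)}q(\zeta)\quad\text{and}\quad q(t_c^{(k)}\zeta)=c^{(k)}q(\zeta).
$$
Take a vanishing monic expression in $x$, and replace $x$ by $a^{(k)}$ and every $t_c$ by $c^{(k)}$. We obtain an element $(a^{(k)})^m+b^{(k)}\in\C\Gamma$ that annihilates $W$. Here $m$ does not depend on $k$, and $\|b^{(k)}\|\to0$. Applying $\pi$ and passing to the limit we get $\pi(a)^m=0$. Hence $\pi(a)=0$, which proves the claim.

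We can therefore view $\pi$ as an irreducible representation of a C$^*$-subalgebra of $M_d(B)$. It is contained in the restriction of an irreducible representation of $M_d(B)$, that is, in $\Ind^\Gamma_L\sigma$ for an irreducible representation $\sigma$ of $B$. By Frobenius reciprocity $\sigma$ is contained in $\pi|_L$.
\end{proof}

\bigskip

\section{Tame representations}\label{sec:tame}

Throughout this section and the next, assume that $\Gamma$ has normal subgroups
\begin{equation}\label{eq:series}
N_0\subset N_1\subset\dots\subset N_\ell\subset N_{\ell+1}=\Gamma
\end{equation}
such that $N_0$ is locally finite, $N_j/N_{j-1}$ is abelian for $1\le j\le\ell$, and $\Gamma/N_\ell$ is finite. Every subgroup containing $N_0$ inherits such a series with the same $N_0$.

For a representation $\pi$ of $\Gamma$, consider the normal subgroup
$$
K(\pi)=\{g\in\Gamma:\pi(g)\in\pi(N_0)''\}\supset N_0.
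$$

\begin{definition}
We say that $\pi$ is \textbf{tame} if it is separable and every finitely generated subgroup of $\Gamma/K(\pi)$ is virtually abelian.
\end{definition}

The relation $\pi(g)\in\pi(N_0)''$ is inherited by subrepresentations and by almost all components of a direct integral decomposition. Hence so is tameness. It is also preserved by restriction to subgroups containing $N_0$. The aim of this section is the following special case of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:tame}
If a tame representation $\pi$ of $\Gamma$ vanishes on $\jj(\X)$, then $\pi\prec\lambda_\X$.
\end{proposition}

We prepare the proof with three lemmas, in which we assume that
\begin{equation}\label{eq:standing}
\begin{gathered}
\text{$\Gamma/N_0$ is finitely generated, $\pi$ is irreducible, and}\\
\text{$\X$ is minimal among the families satisfying $\pi(\jj(\X))=0$.}
\end{gathered}
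\end{equation}
If $U\subset\X$ is a nonempty open invariant set, then $\pi(\jj(\X\setminus U))\ne0$ by minimality. By irreducibility the vectors $\pi(b)\xi$, with $b\in\jj(\X\setminus U)$ and $\xi\in\HH_\pi$, then span a dense subspace. We will apply this in particular to the invariant sets
$$
U_j=\{H\in\X:HN_j=\Gamma\},
$$
which are open because $\Gamma/N_j$ is finitely generated.

\begin{lemma}\label{lem:dense-orbit}
There is $H_0\in\X$ whose conjugacy class is dense in $\X$.
\end{lemma}

\begin{proof}
Let $U\subset\X$ be nonempty, open and invariant. We have $\jj(\bar U)\,\jj(\X\setminus U)\subset\jj(\X)$, so $\pi(\jj(\bar U))=0$ and therefore $\bar U=\X$. Since $\X$ is nonempty, compact and metrizable, the lemma follows from the Baire category theorem.
\end{proof}

\begin{lemma}\label{lem:supplement}
If $H_0N_0=\Gamma$, then $\pi\prec\lambda_\X$.
\end{lemma}

\begin{proof}
The set $U_0$ is nonempty. Take a self-adjoint $b\in\jj(\X\setminus U_0)$. By~\eqref{eq:support} the compact set $C=\Sigma(b)\cap\X$ is contained in $U_0$. So for every $H\in C$ and $g\in\supp b$ there is $n\in N_0$ with $n^{-1}g\in H$. By compactness finitely many elements $n$ suffice, and they generate a finite group $F$.

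Let $\omega\in\Omega_\X$. If $\Gamma_\omega\notin C$, then $\lambda_\X(b)\delta_\omega=0$. If $\Gamma_\omega\in C$, then $\lambda_\X(b)\delta_\omega$ is supported on $F\omega$. Thus $\lambda_\X(b)$ is a direct sum of self-adjoint matrices of size at most $|F|$. Their entries are sums of coefficients of $b$ over subsets of $\supp b$, so only finitely many different matrices occur. Hence the spectrum of $\lambda_\X(b)$ is a finite set $\{t_1,\dots,t_r\}$, and $\prod_i(b-t_i)\in\jj(\X)$. It follows that the spectrum of $\pi(b)$ is contained in that of $\lambda_\X(b)$.

By the C$^*$-identity we conclude that $\|\pi(b)\|\le\|\lambda_\X(b)\|$ for all $b\in\jj(\X\setminus U_0)$. For such $b$ we then have $\|\pi(ab)\|\le\|\lambda_\X(ab)\|$ for all $a\in\C\Gamma$, and by continuity for all $a\in C^*(\Gamma)$. Therefore $\lambda_\X(a)=0$ implies $\pi(a)\pi(\jj(\X\setminus U_0))=0$, and so $\pi(a)=0$.
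\end{proof}

\begin{lemma}\label{lem:maximal}
If $\pi$ is tame and $H_0N_0\ne\Gamma$, then $H_0N_0$ is contained in a proper subgroup of finite index.
\end{lemma}

\begin{proof}
Let $j\ge1$ be the smallest index with $H_0N_j=\Gamma$. As $\Gamma/N_0$ is finitely generated, $H_0N_{j-1}$ is contained in a maximal subgroup $L$ of $\Gamma$. Assume that $Z=\Gamma/L$ is infinite. We will derive a contradiction.

We must have $j\le\ell$. The group $N_j$ acts transitively on $Z$ through its abelian quotient $N_j/N_{j-1}$, so $N_j\cap L$ acts trivially. The group $L$ fixes only one point of $Z$, since otherwise it would be normal by maximality, and a normal maximal subgroup has prime index. If $A\subset L$ is a subgroup with $AN_j=\Gamma$, then $L=A(N_j\cap L)$, so $A$ has the same fixed points as $L$. After conjugating we see that a subgroup $A\subset\Gamma$ with $AN_j=\Gamma$ fixes at most one point of $Z$.

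We claim that every $H\in U_j$ does fix a point $z(H)\in Z$, and that the map $z\colon U_j\to Z$ is locally constant. Choose a finitely generated subgroup $A\subset H$ with $AN_j=\Gamma$, and consider the open neighbourhood $O=\{H'\in\X:A\subset H'\}$ of $H$. The conjugates of $H_0$ that lie in $O$ are dense in $O$. Each of them fixes a point of $Z$, and this must be the unique fixed point of $A$. Fixing a given point is a closed condition, so all members of $O$ fix that point. This proves the claim. By uniqueness the map $z$ is equivariant.

Choose a self-adjoint $b\in\jj(\X\setminus U_j)$ with $\pi(b)\ne0$. The set $C=\Sigma(b)\cap\X$ is a compact subset of~$U_j$, so $F=z(C)$ is finite. Let $P$ be the projection onto the closed span of the vectors $\delta_\omega$ with $\Gamma_\omega\in C$. Then $\lambda_\X(b)=\lambda_\X(b)P=P\lambda_\X(b)$. If $gF\cap F=\emptyset$, then $P\lambda_\X(g)P=0$, and hence $bgb\in\jj(\X)$.

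The group $\Gamma/K(\pi)$ is finitely generated and virtually abelian, so its maximal subgroups have finite index. Therefore $K(\pi)\not\subset L$, and the normal subgroup $K(\pi)$ acts transitively on $Z$. By B.~H.~Neumann's lemma a group is not a finite union of cosets of subgroups of infinite index, so there is $g\in K(\pi)$ with $gF\cap F=\emptyset$. Since $N_0$ acts trivially on $Z$, we get $\pi(b)\pi(gn)\pi(b)=0$ for all $n\in N_0$. Hence $\pi(b)\pi(g)x\pi(b)=0$ for all $x\in\pi(N_0)''$. Taking $x=\pi(g)^*$ we obtain $\pi(b)^2=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tame}]
By Proposition~\ref{prop:criterion} it suffices to show that $\pi$ has an $E$-localization over $\X$ whenever $E$ is the union of $N_0$ and at most $k$ other cosets of $N_0$. We prove this by induction on $k\ge0$, for all $\Gamma$, $\X$ and $\pi$ simultaneously.

By Lemma~\ref{lem:permanence}(2) we may assume that $E$ generates $\Gamma$. Almost all components of a decomposition of $\pi$ into irreducibles are tame and vanish on $\jj(\X)$, so by Lemma~\ref{lem:permanence}(1) we may assume that $\pi$ is irreducible. For a chain of families $\X_i$ we have $\jj(\bigcap_i\X_i)=\bigcup_i\jj(\X_i)$, by~\eqref{eq:support} and compactness. By Zorn's lemma and Lemma~\ref{lem:permanence}(2) we may therefore shrink $\X$ so that~\eqref{eq:standing} holds. Let $H_0$ be as in Lemma~\ref{lem:dense-orbit}.

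If $H_0N_0=\Gamma$, then $\pi\prec\lambda_\X$ by Lemma~\ref{lem:supplement}, and we are done by Lemma~\ref{lem:permanence}(1). This covers the case $k=0$.

Otherwise Lemma~\ref{lem:maximal} gives a proper subgroup $L\supset H_0N_0$ of finite index. The subgroups contained in one of the finitely many conjugates of $L$ form a closed invariant set. Hence every member of $\X$ is conjugate to a member of the family $\Y=\{H\in\X:H\subset L\}$ of subgroups of $L$. Put $I=\jj(\Y)\subset\C L$. If $a\in\C\Gamma$ annihilates $\C\Gamma/(\C\Gamma)I$, then $\lambda_{\Gamma/H}(ag)\delta_H=0$ for all $g\in\Gamma$ and $H\in\Y$, so $a\in\jj(\X)$. By Proposition~\ref{prop:finite-index} there is a subrepresentation $\sigma$ of $\pi|_L$ such that $\sigma(\jj(\Y))=0$ and $\pi$ is contained in $\Ind^\Gamma_L\sigma$. Note that $\sigma$ is tame.

Let $t$ run through representatives of $\Gamma/L$. Since $t^{-1}Et$ generates $\Gamma$, the set $E_t=t^{-1}Et\cap L$ is the union of $N_0$ and at most $k-1$ other cosets. By the inductive hypothesis $\sigma$ has an $E_t$-localization $\Phi_t$ over $\Y$. On the space $\bigoplus_tt\otimes\HH_\sigma$ of $\Ind^\Gamma_L\sigma$ define
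$$
\Phi(f)(t\otimes\xi)=t\otimes\Phi_t(f_t)\xi,\quad\text{where}\quad f_t(H)=f(tHt^{-1})\quad(f\in C(\X),\ H\in\Y).
$$
Take $g\in E$. If $t^{-1}gt\notin L$, then $(p_g)_t=0$. If $t^{-1}gt\in L$, then $(p_g)_t=p_{t^{-1}gt}$, and $g$ acts on $t\otimes\HH_\sigma$ by $\sigma(t^{-1}gt)$, which fixes the range of $\Phi_t(p_{t^{-1}gt})$. So $\Phi$ is an $E$-localization of $\Ind^\Gamma_L\sigma$, and Lemma~\ref{lem:permanence}(1) gives one for $\pi$.
\end{proof}

\begin{remark}\label{rem:MF}
Tameness and the subgroups $N_j$, $j\ge1$, were used only in Lemma~\ref{lem:maximal}. The conclusion of that lemma is automatic when all maximal subgroups have finite index. Taking $N_0$ trivial, we see that the conclusion of Theorem~\ref{thm:main} also holds for all families in an amenable group none of whose finitely generated subgroups has a maximal subgroup of infinite index. By~\cite{Per,GW} the first Grigorchuk group has this property.
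\hfill$\diamondsuit$
\end{remark}

\bigskip

\section{Reduction to tame representations}\label{sec:reduction}

We keep the series~\eqref{eq:series}. The next result concerns arbitrary ideals of $C^*(\Gamma)$. It is similar in spirit to Zalesskii's intersection theorem for group rings of solvable groups, see~\cite[Chapter~9]{Pas}.

\begin{proposition}\label{prop:reduction}
Assume $\pi$ and $\rho$ are representations of $\Gamma$, $\pi$ is separable and $\pi\not\prec\rho$. Then there are a subgroup $M\supset N_0$ and a tame representation $\sigma$ of $M$ such that $\sigma\prec\pi|_M$ and $\sigma\not\prec\rho|_M$.
\end{proposition}

We need two lemmas. The first is a variant of a familiar argument with unique extensions of states.

\begin{lemma}\label{lem:rigid}
Assume $N\subset K\subset M$ are groups, with $N$ normal in $M$, and $\sigma$ is a representation of~$K$. Assume that for every $g\in M\setminus K$ the only $x\in\sigma(K)''$ satisfying
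\begin{equation}\label{eq:intertwiner}
x\sigma(n)=\sigma(gng^{-1})x\quad\text{for all}\quad n\in N
\end{equation}
is $x=0$. If $\rho$ is a representation of $M$ and $\sigma\prec\rho|_K$, then $\Ind^M_K\sigma\prec\rho$.
\end{lemma}

\begin{proof}
As $\sigma(K)''$ is injective, the homomorphism $\rho(a)\mapsto\sigma(a)$, $a\in C^*(K)$, extends to a unital completely positive map $\Psi\colon\rho(C^*(M))\to\sigma(K)''$. Its multiplicative domain contains $\rho(N)$, so $x=\Psi(\rho(g))$ satisfies~\eqref{eq:intertwiner}. Hence $\Psi(\rho(g))=0$ for $g\notin K$. It follows that $(\Psi(\rho(\cdot))\xi,\xi)$ is the coefficient of $\Ind^M_K\sigma$ at the vector $e\otimes\xi$. These vectors generate the induced representation.
\end{proof}

By a projective representation we mean a map into a unitary group that is multiplicative up to scalars. Its image in the projective unitary group will be called its projective image.

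\begin{lemma}\label{lem:Heisenberg}
Assume $\tau$ is a projective representation of $M$, and $N\subset M$ is a normal subgroup such that $\tau|_N$ has abelian projective image and $\tau(N)''$ is a factor. Put $A=C^*(\tau(N))$ and $\alpha_g=\Ad\tau(g)|_A$ for $g\in M$.
\begin{enumerate}
\item The algebra $A$ is simple and nuclear and has a unique tracial state. In particular, the automorphisms $\alpha_g$ extend to the factor $R$ generated by $A$ in the tracial representation.
\item Let $K\supset N$ be the group of $g\in M$ such that $\alpha_g$ is inner on $R$. Then there is a projective representation $w$ of $K$ by unitaries in $A$ such that $\alpha_g=\Ad w(g)$ for $g\in K$ and $w|_N=\tau|_N$. Finitely generated subgroups of its projective image are virtually abelian.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $V$ be the projective image of $\tau|_N$, written additively, and choose unitary lifts $z_v\in A$ of the elements $v\in V$. They commute up to scalars. If some $z_v$ commutes with all the others, then it is a scalar by factoriality, so $v=0$. Thus $A$ is a quotient of a twisted group C$^*$-algebra of $V$ with nondegenerate commutator bicharacter. Such an algebra is nuclear, and by~\cite{Sla} it is simple and has a unique tracial state, with respect to which the elements $z_v$ are orthonormal.

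(2) For $g\in K$ choose a unitary $w(g)\in R$ implementing $\alpha_g$, with $w(g)=\tau(g)$ if $g\in N$. It is unique up to a scalar, so $w$ is a projective representation. For $v'\in V$, the unitary operator $y\mapsto\alpha_g(z_{v'})yz_{v'}^*$ on $L^2(R)$ fixes $w(g)$ and maps $z_v$ to a multiple of $z_{v+(g-1)v'}$. Hence the moduli of the Fourier coefficients of $w(g)$ are constant on the cosets of $V_g=(g-1)V$, and so $V_g$ is finite. The part of the Fourier series of $w(g)$ supported on one coset is fixed by the same operators. As $R$ is a factor, this part is a multiple of $w(g)$. Therefore $w(g)$ is supported on a single coset of $V_g$, and in particular $w(g)\in A$.

Let $K'$ be generated by $g_1,\dots,g_k\in K$. It acts trivially on the finite index subgroup $V_0=\bigcap_i\ker(g_i-1)$, and trivially modulo the finite subgroup $V_1=\sum_iV_{g_i}$. There are only finitely many homomorphisms $V/V_0\to V_1$, so a finite index subgroup of $K'$ acts trivially on $V$. For $g$ in this subgroup we have $V_g=0$, so $w(g)$ is a multiple of some $z_v$. These unitaries commute up to scalars.
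\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reduction}]
Call $(M,\sigma)$ a \emph{witness} if $M\supset N_0$ is a subgroup of $\Gamma$ and $\sigma$ is a separable representation of $M$ with $\sigma\prec\pi|_M$ and $\sigma\not\prec\rho|_M$. The pair $(\Gamma,\pi)$ is a witness. Given a witness $(M,\sigma)$ and a normal subgroup $N\supset N_0$ of $M$, there are two ways of producing a new one.

\smallskip

(a) Disintegrate $\sigma$ with respect to the centre of $\sigma(N)''$. For $y$ in an invariant conull set $Y_0$ we have $N\subset M_y$ and $\sigma_y\prec\sigma|_{M_y}$, and the $\sigma_y|_N$ are mutually disjoint factor representations~\cite[8.4.1]{Dix}. The representation $n\mapsto\sigma_y(gng^{-1})$ is equivalent to $\sigma_{g^{-1}y}|_N$, so Lemma~\ref{lem:rigid} applies to $K=M_y$ and~$\sigma_y$. If we had $\sigma_y\prec\rho|_{M_y}$ for all $y\in Y_0$, then Lemmas~\ref{lem:rigid} and~\ref{lem:disintegration} would give $\sigma\prec\rho|_M$. Hence some $(M_y,\sigma_y)$ is a witness, with $N\subset M_y$ and $\sigma_y(N)''$ a factor.

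(b) Assume $N\subset K\subset M$ and $\sigma_1\sim\sigma|_K$ is a separable representation satisfying the assumption of Lemma~\ref{lem:rigid} on intertwiners. Then $(K,\sigma_1)$ is a witness. Indeed, $\sigma_1\prec\rho|_K$ would imply $\sigma\prec\Ind^M_K(\sigma|_K)\sim\Ind^M_K\sigma_1\prec\rho|_M$.

\smallskip

We will show by induction on $j=0,\dots,\ell$ that there is a witness $(M,\sigma)$ of the form
$$
\sigma=u\otimes\tau,\qquad u=u_0\otimes\dots\otimes u_j,
$$
where $u_0,\dots,u_j,\tau$ are projective representations of $M$ such that
\begin{enumerate}
\item[(i)] on $M\cap N_j$ the representation $u$ is irreducible and $\tau$ is scalar;
\item[(ii)] on $N_0$ the representation $u_0$ is irreducible and $u_1,\dots,u_j$ are scalar;
\item[(iii)] finitely generated subgroups of the projective images of $u_1,\dots,u_j$ are virtually abelian.
\end{enumerate}
For $j=\ell$ such a witness is tame. Indeed, $\tau$ then has finite projective image and $\sigma(N_0)''=B(\HH_{u_0})\otimes1$. So $K(\sigma)$ contains all $g$ for which $u_1(g),\dots,u_\ell(g),\tau(g)$ are scalars, and tameness follows from~(iii).

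\smallskip
\underline{The case $j=0$:}\\
By (a) there is a witness $(M,\sigma)$ such that $R=\sigma(N_0)''$ is a factor. Let $K$ be the group of $g\in M$ such that $\Ad\sigma(g)$ is inner on $R$. For $g\in K$ write $\sigma(g)=w(g)\tau(g)$, with unitaries $w(g)\in R$ and $\tau(g)\in R'$, where $\tau=1$ on $N_0$. Since $R$ is an injective factor, the multiplication map $R\odot R'\to B(\HH_\sigma)$ is isometric for the minimal tensor norm, see~\cite[Sections~3.8 and~9.3]{BO}. Hence $\sigma_1=w\otimes\tau$ is a representation of $K$ weakly equivalent to $\sigma|_K$.

Assume $x\in\sigma_1(K)''\subset R\bar\otimes B(\HH_\sigma)$ satisfies~\eqref{eq:intertwiner} for $\sigma_1$. Then every slice $x_0\in R$ of $x$ satisfies $x_0r=\sigma(g)r\sigma(g)^*x_0$ for all $r\in R$. As $R$ is a factor, for $g\notin K$ this forces $x_0=0$, and so $x=0$. By (b), $(K,\sigma_1)$ is a witness.

Now decompose $w=\int^\oplus w_t\,d\mu(t)$ with respect to a maximal abelian subalgebra of $R'$. This is possible because $w(K)\subset R$. Almost all $w_t$ are irreducible on $N_0$, and $\sigma_1=\int^\oplus w_t\otimes\tau\,d\mu(t)$. Hence for some $t$ the pair $(K,w_t\otimes\tau)$ is a witness of the required form, with $u_0=w_t$.

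\smallskip
\underline{The step from $j$ to $j+1$:}\\
Put $N=M\cap N_{j+1}$. By (i) we have $\sigma(N)''=B(\HH_u)\bar\otimes\tau(N)''$, so the disintegration in (a) takes place in the second tensor factor. It replaces $M$ by a subgroup containing $N$, restricts $u$ to this subgroup and preserves (i)--(iii). We may therefore assume that $\tau(N)''$ is a factor. By (i) the projective image of $\tau|_N$ is abelian. Let $A$, $\alpha$, $R$, $K$ and $w$ be as in Lemma~\ref{lem:Heisenberg}.

For $g\in K$ put $\tau'(g)=w(g)^*\tau(g)$. This is a projective representation that commutes with $A$ and is trivial on $N$. Since $A$ is simple and nuclear, the multiplication map $A\otimes C^*(\tau'(K))\to B(\HH_\tau)$ is injective. It follows that for every unital separable representation $\theta$ of $A$ we have
$$
\sigma_\theta:=u|_K\otimes(\theta\circ w)\otimes\tau'\ \sim\ \sigma|_K.
$$

First let $\theta$ be the tracial representation. Then $\sigma_\theta(N)''=B(\HH_u)\bar\otimes R\otimes1$, and
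$$
\sigma_\theta(gng^{-1})=(\Ad u(g)\otimes\alpha_g\otimes\mathrm{id})(\sigma_\theta(n))\quad\text{for all}\quad g\in M,\ n\in N.
$$
So if $x\in\sigma_\theta(K)''\subset B(\HH_u)\bar\otimes R\bar\otimes B(\HH_\tau)$ satisfies~\eqref{eq:intertwiner} for $\sigma_\theta$, then $x(1\otimes r\otimes1)=(1\otimes\alpha_g(r)\otimes1)x$ for all $r\in R$. Slicing as before, we get $x=0$ unless $g\in K$. By (b), $(K,\sigma_\theta)$ is a witness.

Being a witness depends only on the weak equivalence class, so $(K,\sigma_\theta)$ is also a witness when $\theta$ is irreducible. With $u_{j+1}=\theta\circ w$ and $\tau'$ in place of $\tau$, it satisfies (i)--(iii) for $j+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
As $C^*(\Gamma)$ is separable, it suffices to show that $\pi\prec\lambda_\X$ for every separable representation $\pi$ that vanishes on $\jj(\X)$.

Assume first that $\Gamma$ has a series~\eqref{eq:series}. If $\pi\not\prec\lambda_\X$, let $(M,\sigma)$ be given by Proposition~\ref{prop:reduction} for $\rho=\lambda_\X$. Since $\sigma\prec\pi|_M$, the representation $\sigma$ vanishes on $\jj(\X)\cap\C M=\jj(\X_M)$. By Proposition~\ref{prop:tame} we get $\sigma\prec\lambda_{\X_M}\prec\lambda_\X|_M$, a contradiction.

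In general, by Proposition~\ref{prop:criterion} we have to find an $E$-localization of $\pi$ for every finite set $E\subset\Gamma$. The elements $g\in E$ with $p_g=0$ impose no condition and can be discarded. The remaining ones generate a finitely generated group $M\in\Sol$, which has a series~\eqref{eq:series}. By the first case $\pi|_M\prec\lambda_{\X_M}$, and parts (1) and (2) of Lemma~\ref{lem:permanence} give the required localization.
\end{proof}

\bigskip

\section{Singular ideals of \'etale groupoids}\label{sec:groupoid}

Let $\G$ be a second countable locally compact \'etale groupoid with Hausdorff unit space. We use the notation of~\cite{NS}. Thus $C_c(\G)$ is spanned by the spaces $C_c(U)$, where $U$ is an open bisection, and $\rho_x$ is the regular representation on $\ell^2(\G_x)$. If $\G$ is ample, we denote by $\C\G\subset C_c(\G)$ the Steinberg algebra, the span of the characteristic functions of compact open bisections. For an invariant subset $Y\subset\Gu$ put
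$$
J_Y=\bigcap_{y\in Y}\ker\rho_y\subset C^*_r(\G).
$$
A function $f\in C_c(\G)$ lies in $J_Y$ if and only if it vanishes on $s^{-1}(Y)$.

\begin{theorem}\label{thm:groupoid}
Assume $\G$ is an amenable second countable \'etale groupoid such that for every $x\in\Gu$ the subgroup generated by $\Gxx\cap\overline{\Gu}$ belongs to $\Sol$. Then $J_Y\cap C_c(\G)$ is dense in $J_Y$ for every invariant subset $Y\subset\Gu$. If $\G$ is ample, then $J_Y\cap\C\G$ is dense in $J_Y$.
\end{theorem}

The assumption on the subgroups holds in particular if every isotropy group is virtually solvable, linear, or elementary amenable of finite Hirsch length.

To pass from groups to groupoids we follow Gonzales and Hume~\cite{GH}, who did this for the singular ideal. For amenable $\G$ the isotropy groups are amenable and $C^*(\G)=C^*_r(\G)$ \cite[Corollary~6.10]{BGHL}. Restriction of functions extends to a completely positive contraction $\eta_x\colon C^*(\G)\to C^*(\Gxx)$, which maps closed ideals onto closed ideals~\cite[Lemma~2.1]{CN}. We will use \cite[Theorem~A]{GH}: \emph{if $\G$ is amenable and second countable, and $I$ and $J$ are closed ideals of $C^*(\G)$ such that $\eta_x(I)=\eta_x(J)$ for all $x\in\Gu$, then $I=J$.}

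Fix $x\in\Gu$ and put $\Gamma=\Gxx$. For every $g\in\Gamma$ choose an open bisection $U_g$ containing $g$, and for $y\in s(U_g)$ denote by $g_y$ the element of $U_g$ with source $y$. The bisections $U_g^{-1}U_h$ and $U_{g^{-1}h}$ agree over a neighbourhood of $x$. So for given $g,h\in\Gamma$ and all $y$ close to $x$,
\begin{equation}\label{eq:germs}
g_y=h_y\quad\text{if and only if}\quad g^{-1}h\in H_y:=\{k\in\Gamma:y\in U_k\}.
\end{equation}
Let $\X\subset\{0,1\}^\Gamma$ be the closed set of limits of sequences $(H_{y_i})_i$, where $y_i\in Y$ and $y_i\to x$. By~\eqref{eq:germs} its members are subgroups. Replacing $y_i$ by $r(g_{y_i})\in Y$ conjugates the limit by $g$, so $\X$ is a family. If $h$ lies in the limit of $(H_{y_i})_i$, then eventually $y_i=h_{y_i}$, so $y_i\to h$. Hence the members of $\X$ are contained in $\overline{\Gu}$.

\begin{lemma}[cf.~{\cite[Theorem~5.5 and Proposition~5.19]{H1}}]\label{lem:fibres}
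We have $\eta_x(J_Y)\subset\ker\lambda_\X$ and $\jj(\X)\subset\eta_x(J_Y\cap C_c(\G))$. If $\G$ is ample, then $\jj(\X)\subset\eta_x(J_Y\cap\C\G)$.
\end{lemma}

\begin{proof}
Assume $y_i\in Y$, $y_i\to x$ and $H_{y_i}\to H$. We claim that $f(y_i)\to\sum_{h\in H}f(h)$ for all $f\in C_c(\G)$. We may assume that $f\in C_c(U)$ for an open bisection $U$. If $U\cap H=\{h\}$, then $y_i\to h$ in $U$, so $f(y_i)\to f(h)$. If $U\cap H=\emptyset$, then eventually $y_i$ lies outside the support of $f|_U$. Indeed, otherwise a subsequence would converge to some $k\in U\cap\Gamma$ and eventually lie in $U_k$, so that $k\in H$. This proves the claim. By continuity,
$$
(\rho_{y_i}(a)\delta_{y_i},\delta_{y_i})\to(\lambda_{\Gamma/H}(\eta_x(a))\delta_H,\delta_H)\quad\text{for all}\quad a\in C^*(\G).
$$
So the state defined by the cyclic vector $\delta_H$ vanishes on the ideal $\eta_x(J_Y)$, which gives the first inclusion.

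Now take $b\in\jj(\X)$. Choose a neighbourhood $W\subset\bigcap_{g\in\supp b}s(U_g)$ of $x$ that is open and so small that~\eqref{eq:germs} holds for all $g,h\in\supp b$ and $y\in W$. By compactness of $\{0,1\}^\Gamma$ we may also assume that for every $y\in Y\cap W$ the set $H_y$ agrees with some $H\in\X$ on the finite set $(\supp b)^{-1}\supp b$. Take $\varphi\in C_c(W)$ with $\varphi(x)=1$, and put
$$
f=\sum_{g\in\supp b}b(g)\,(\varphi\circ s)|_{U_g}\in C_c(\G).
$$
Then $\eta_x(f)=b$. For $y\in Y\cap W$, every value of $f$ on $\G_y$ is either zero or $\varphi(y)$ times the sum of $b$ over a left coset of a member of $\X$. These sums vanish, so $f\in J_Y$. If $\G$ is ample, we can take for $\varphi$ the characteristic function of a compact open set, and then $f\in\C\G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:groupoid}]
Let $I\subset J_Y$ be the closure of $J_Y\cap C_c(\G)$, or of $J_Y\cap\C\G$ in the ample case. It is an ideal of $C^*(\G)$. For every $x\in\Gu$, Lemma~\ref{lem:fibres} and Theorem~\ref{thm:main} give
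$$
\eta_x(J_Y)\subset\ker\lambda_\X=\overline{\jj(\X)}\subset\eta_x(I)\subset\eta_x(J_Y).
$$
Hence $I=J_Y$ by~\cite[Theorem~A]{GH}.
\end{proof}

The singular ideal equals $J_Y$ for the invariant set $Y$ of units $y$ with $\G^y_y\cap\overline{\Gu}=\{y\}$, see \cite[Proposition~7.18]{KM}. We therefore get the following.

\begin{corollary}
Under the assumptions of Theorem~\ref{thm:groupoid}, the space $J_\sing\cap C_c(\G)$ is dense in $J_\sing$. Consequently, $C^*_\ess(\G)$ is the enveloping C$^*$-algebra of $C_c(\G)/(J_\sing\cap C_c(\G))$.
\end{corollary}

\bigskip

\section{\texorpdfstring{Presentations of semigroup C$^*$}{Presentations of semigroup C*}-algebras}\label{sec:monoid}

Let $S$ be a countable left cancellative monoid and $I_\ell(S)$ its left inverse hull. Every partial bijection $h\in I_\ell(S)$ defines a partial isometry $\lambda_h$ on $\ell^2(S)$, and these operators span a dense $*$-subalgebra of $C^*_r(S)$.

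\begin{definition}
Denote by $C^*_u(S)$ the universal C$^*$-algebra generated by elements $v_h$, $h\in I_\ell(S)$, such that $v_gv_h=v_{gh}$, $v_h^*=v_{h^{-1}}$ and
\begin{equation}\label{eq:relations}
\sum^n_{k=1}c_kv_{h_k}=0\quad\text{whenever}\quad c_k\in\Z\quad\text{and}\quad\sum_{k\,:\,h_ks=t}c_k=0\quad\text{for all}\quad s,t\in S.
\end{equation}
\end{definition}

The condition on the $c_k$ says that $\sum_kc_k\lambda_{h_k}=0$. It is a system of linear equations with integer coefficients, so its integer solutions span the complex ones. Hence $C^*_u(S)$ is the enveloping C$^*$-algebra of the span of the operators $\lambda_h$. The extra relation found in~\cite[Section~4]{NS} is an instance of~\eqref{eq:relations}.

Let $\G$ be either of the two ample groupoids $\G_P(S)$ and $\G(S)$ considered in~\cite[Section~2]{NS}. Every $h\in I_\ell(S)$ defines a compact open bisection of $\G$, and the characteristic functions of these bisections span $\C\G$. There is a unit $\chi_e$ such that $\rho_{\chi_e}$ maps these functions to the operators $\lambda_h$. By \cite[Proposition~2.6]{NS} and \cite[Theorem~9.4]{Spi}, the algebra $C^*(\G)$ has a presentation by these generators and $*$-polynomial relations, so it is the enveloping C$^*$-algebra of $\C\G$. It follows that
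\begin{equation}\label{eq:Cu}
C^*_u(S)\cong C^*(\G)\big/\,\overline{\C\G\cap\ker\rho_{\chi_e}}.
\end{equation}
If $S$ is C$^*$-regular, then $\rho_{\chi_e}$ is injective on $\C\G(S)$ by~\cite[Proposition~2.12]{NS}, so $C^*_u(S)$ is the full semigroup C$^*$-algebra $C^*(\G(S))$ of~\cite{Spi,NS}. The next result shows that $C^*_u(S)$ behaves as a full semigroup C$^*$-algebra should, also without regularity.

\begin{theorem}\label{thm:monoid}
Assume $S$ is a countable left cancellative monoid such that $\G(S)$ or $\G_P(S)$ is amenable and has isotropy groups in $\Sol$. Then the homomorphism $C^*_u(S)\to C^*_r(S)$, $v_h\mapsto\lambda_h$, is an isomorphism.
\end{theorem}

\begin{proof}
Let $\G$ be the groupoid satisfying the assumption and $Y$ the orbit of $\chi_e$. Then $C^*(\G)=C^*_r(\G)$ and $\ker\rho_{\chi_e}=J_Y$. By Theorem~\ref{thm:groupoid} the ideal in~\eqref{eq:Cu} is all of $\ker\rho_{\chi_e}$, so the quotient is $C^*_r(S)$.
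\end{proof}

\bigskip

\end{document}
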